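\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Er}{\mathcal{E}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Cov}{Cov}

\title{The motion of the 2D hydrodynamic Chaplygin sleigh\\
in the presence of circulation and a point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hydrodynamic Chaplygin sleigh with circulation when the fluid carries a point vortex. The body has an arbitrary smooth shape and the vortex has an arbitrary strength. Without the vortex, the sleigh keeps its kinetic energy and, above a critical level, settles on a circle. With the vortex, the sleigh can accelerate forever, although the system is autonomous and conservative.

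This happens when the vortex escapes to infinity or is drawn onto the surface of the body. We give an explicit necessary and sufficient condition for escape, show that capture occurs on every energy level under an explicit non-degeneracy condition, and determine when these motions fill open sets. In both cases we find the exact asymptotics; the kinetic energy grows like $\log t$. For a generic sleigh, the trajectory on the plane is a spiral in the first case and tends to a circle in the second.
\end{abstract}

\tableofcontents

\section{Introduction and outline}

The hydrodynamic Chaplygin sleigh is a planar rigid body in an ideal fluid, equipped with a fin that forbids lateral motion at one of its points. It was introduced by Fedorov and Garc\'ia-Naranjo \cite{FG}, and circulation around the body was added in \cite{GV,FGV}. Fedorov, Garc\'ia-Naranjo and Vankerschaver \cite{FGV} integrated the reduced equations and classified the motions by their kinetic energy. Below a critical value $h_0$ the velocities are periodic, and above it the sleigh passes from one limit circle to another. They proposed the coupling with point vortices as the next problem. Here we take up that problem for one vortex.

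\paragraph{History of the body--vortex problem.}
For a body without constraints, the equations of motion were obtained in \cite{SMBK,BMR03} for a disc and in \cite{Sh,BMR07} for other shapes. A balanced disc with one vortex is integrable \cite{BM}, and its motions are classified in \cite{BiM}. For an ellipse there is numerical evidence of chaos \cite{BMR07}, while an integrable case with an attached vortex is treated in \cite{KGA}. We are not aware of earlier results on the long-time behavior of the nonholonomic sleigh with a free vortex.

Unbounded acceleration is known for the Chaplygin sleigh with internal masses whose periodic motion is prescribed; see Bizyaev, Borisov, Kozlov and Mamaev \cite{BBKM}. The capture mechanism found below is related to theirs. In our case, however, nothing is prescribed: the oscillation is supplied by the vortex, and its amplitude and frequency respond to the motion of the body.

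\paragraph{Contributions of this paper.}
We keep the standing assumptions of \cite{FGV} on the parameters of the sleigh, and we classify the ways in which a solution can leave every compact set, in the spirit of Chazy's final motions \cite{Ch}. The outcome is decided by two explicit rational functions on the line of equilibria of the vortex-free system (Theorem~\ref{T:main}).

Let $\rho$ be the fluid density, $\kappa$ the circulation, $\Gamma$ the vortex strength and $T$ the kinetic energy of the sleigh. For a generic sleigh the two possibilities are
\[
\begin{array}{lll}
\text{escape:} & \text{distance}\sim \text{const}\cdot t^{1/2}, &
T=\dfrac{\rho\Gamma\kappa}{4\pi}\log t+\text{const}+o(1),\\[3mm]
\text{capture:} & \text{distance}\sim \text{const}\cdot t^{-1/2}(\log t)^{-1/4}, &
T=\dfrac{\rho\Gamma^2}{8\pi}\Big(\log t+\tfrac12\log\log t\Big)+\text{const}+o(1).
\end{array}
\]
The constants in the distances are explicit and independent of the initial data. We also show that the limit circles of \cite{FGV} are not robust. Under an explicit sign condition, any sufficiently distant vortex, however weak, makes them accelerate without bound once their energy exceeds an explicit threshold (Theorem~\ref{T:weak}).

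\paragraph{Contents of the paper.}
Section~\ref{S:prelim} reviews the vortex-free sleigh and the stream functions of the flow. In Section~\ref{S:system} we derive the coupled equations and state the results. Section~\ref{S:drift} computes the slow drift of the vortex by averaging, with error bounds that are uniform in time. The theorems are proved in Section~\ref{S:proofs}, and the Conclusions list what remains open.

\section{Preliminaries: the sleigh and the flow}\label{S:prelim}

\subsection{The sleigh without vortices}

The body $\B$ is bounded by a $C^\infty$ Jordan curve, and $\U$ denotes its exterior. We use the complex coordinate $z=X+iY$ in a body frame whose origin is at the fin and whose $X$-axis is directed along it. Let $f:\U\to\{|w|>1\}$ be the Riemann map, which is smooth up to the boundary, normalized by
\[
f^{-1}(w)=R_0w+c+b_1w^{-1}+b_2w^{-2}+\cdots,\qquad R_0>0 .
\]
The constraint says that the origin has no velocity in the $Y$-direction. This is unaffected by sliding the origin along the $Y$-axis, and we use that freedom to make $c$ real. The orientation $\theta$ of the body and the position $x\in\mathbb C$ of the origin then satisfy
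\[
\dot\theta=\omega,\qquad \dot x=ve^{i\theta}.
\]

Following \cite{FGV}, write the total (body plus added) inertia tensor and its restriction to $\xi=(\omega,v)$ as
\[
\I=\begin{pmatrix}J&-L_2&L_1\\-L_2&M&Z\\L_1&Z&N\end{pmatrix},\qquad
\I_c=\begin{pmatrix}J&-L_2\\-L_2&M\end{pmatrix}.
\]
Both are positive definite. We set
\begin{gather*}
L=(L_1,Z),\qquad \mathbf e=(e_0,e_1)=\I_c^{-1}L,\qquad D=\det\I_c,\qquad E=D\,L\cdot\mathbf e,\\
T=\tfrac12\xi\cdot\I_c\xi,\qquad (k,p)=\I_c\xi,\qquad \J\xi=(-v,\omega),\qquad
\xi^\perp=\I_c^{-1}\J\xi=(-p,k)/D .
\end{gather*}
The circulation constant of \cite{FGV} is $\alpha=-\kappa c$, in agreement with the formula given there for an ellipse. As in that paper, \emph{we assume throughout that $\alpha\neq0$ and $L\ne0$}. The vortex-free equations are
\begin{equation}\label{E:free}
\dot\xi=P\,\xi^\perp,\qquad P=L\cdot\xi+a,
\end{equation}
with $a=\rho\alpha$. We shall also need them for another value of the constant $a$.

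Put $\lambda=-L\cdot\xi^\perp=e_0v-e_1\omega$. We have $\xi^{\perp\perp}=-\xi/D$ and $\J\xi\cdot\xi^\perp=2T/D$. Pairing both sides with $\xi$ and $\xi^\perp$ therefore verifies the identity
\begin{equation}\label{E:ident}
2T\,L=(L\cdot\xi)\,\I_c\xi-D\lambda\,\J\xi .
\end{equation}
In the affine coordinates $(P,\lambda)$, system \eqref{E:free} reads $\dot P=-\lambda P$, $\dot\lambda=P(P-a)/D$. Thus the line $\ell=\{P=0\}$ consists of equilibria, stable for $\lambda>0$ and unstable for $\lambda<0$. Pairing \eqref{E:ident} with $\mathbf e$ gives, for $T>h_0$,
\begin{equation}\label{E:s}
D\lambda^2=Ds^2+2aP-P^2,\qquad s=\frac{\sqrt{2E(T-h_0)}}{D},\qquad h_0=\frac{Da^2}{2E}.
\end{equation}
The equilibria of energy $T$ have $\lambda=\pm s$. The following function measures the progress of the sleigh from one of them to the other.

\begin{lemma}\label{L:V}
Let $V=\dfrac{\lambda}{s}\Big(1-\dfrac{aP}{Ds^2}\Big)$. As $s\to\infty$, uniformly on the ellipses $T=\mathrm{const}$,
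\[
1-V^2=\frac{P^2}{Ds^2}\big(1+O(1/s)\big),\qquad
\dot V=\frac{P^2}{Ds}\big(1+O(1/s)\big)\quad\text{along \eqref{E:free}}.
\]
In particular, for large $s$ we have $|V|\le1$, and $\nabla V=0$ on $\ell$.
\end{lemma}

\begin{proof}
Since $P=O(s)$, the quantity $\beta=aP/(Ds^2)$ is $O(1/s)$. From \eqref{E:s},
\[
1-V^2=\frac{P^2}{Ds^2}\Big((1-\beta)^2+\frac{a^2(3-2\beta)}{Ds^2}\Big).
\]
Along \eqref{E:free}, $s$ is constant and $\frac{d}{dt}(P\lambda)=-s^2P+P^2(2P-3a)/D$. Hence $Ds\,\dot V=P^2\big(1-a(2P-3a)/(Ds^2)\big)$.
\end{proof}

\subsection{The flow with a point vortex}

Write $\nabla^\perp=(\partial_Y,-\partial_X)$ and $\{A,A'\}=A_XA'_Y-A_YA'_X$. The three basic rigid motions have stream functions $\psi_0=-|z|^2/2$, $\psi_1=Y$ and $\psi_2=-X$. Let $\Psi_j$ be the bounded harmonic function on $\U$ that equals $\psi_j$ on $\partial\B$. The stream functions of the Kirchhoff flows relative to the body are $\chi_j=\Psi_j-\psi_j$. They vanish on $\partial\B$, and
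\begin{equation}\label{E:chi}
\chi_2-i\chi_1=R_0\big(f-1/\bar f\,\big).
\end{equation}
We put $\chi=(\chi_0,\chi_1)$.

The added masses are the integrals $\rho\int_\U\nabla\Psi_i\cdot\nabla\Psi_j$. In the variable $w$, the function $\Psi=-\Psi_2+i\Psi_1$ equals $R_0/\bar w+c+b_1/w+\cdots$. Conformal invariance then gives the classical relation
\begin{equation}\label{E:b}
N-M-2iZ=4\rho\int_{|w|>1}\Psi_w\Psi_{\bar w}=4\pi\rho\, b,\qquad b=R_0b_1 .
\end{equation}

Now place a vortex of strength $\Gamma\neq0$ at the point with body coordinate $q\in\U$, keeping the circulation around the body equal to $\kappa$. Its Kirchhoff--Routh function \cite{Lin,Sa} is
\begin{equation}\label{E:W}
W(q)=\frac{\Gamma^2}{4\pi}\log\frac{|f|^2-1}{|f'|}-\frac{\Gamma(\kappa+\Gamma)}{2\pi}\log|f| .
\end{equation}
Let $d$ be the distance from $q$ to $\partial\B$. Since $\partial_n|f|=|f'|$ on $\partial\B$, and $f'=1/R_0+O(z^{-2})$ at infinity,
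\begin{align}
W&=\frac{\Gamma^2}{4\pi}\log(2d)+d\cdot(\text{a smooth function}) &&\text{near }\partial\B,\label{E:Wnear}\\
W&=\text{const}-\frac{\Gamma\kappa}{2\pi}\log|q-c|+O(|q|^{-2}) &&\text{near }\infty.\label{E:Wfar}
\end{align}
Expansions at infinity come from convergent series in $1/q$ and $1/\bar q$, and may be differentiated.

\section{The hydrodynamic Chaplygin sleigh with a point vortex}\label{S:system}

\paragraph{Equations of motion.}
We use the balance of impulse, as is done for a free body in \cite{SMBK,Sh}; see also \cite{Sa}. The fluid impulse is $\rho$ times the integral of $(\psi_0,\psi_1,\psi_2)$ against the vorticity, including the sheet on $\partial\B$ whose density is the tangential fluid velocity. The flow splits into three parts.
\begin{itemize}
\item The Kirchhoff flow contributes the added inertia terms.
\item The flow of $\Gamma$ times the Dirichlet Green's function has vorticity $\Gamma\delta_q$ minus $\Gamma$ times the harmonic measure seen from $q$. It contributes $\rho\Gamma(\psi_j-\Psi_j)(q)=-\rho\Gamma\chi_j(q)$.
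\item The purely circulatory flow has circulation $\kappa+\Gamma$, and its sheet has centroid $c$. It produces the Kutta--Zhukowski terms.
\end{itemize}
Hence the constrained Chaplygin--Lamb equations of \cite[Section 3]{FGV} hold with $\kappa$ replaced by $\kappa+\Gamma$ and with the momenta shifted by $-\rho\Gamma\chi_j(q)$. Together with the motion of the vortex, they read
\begin{equation}\label{E:sys}
\begin{split}
\frac{d}{dt}\big(\I_c\xi-\rho\Gamma\chi(q)\big)&=G\,\J\xi,\qquad G=L\cdot\xi-\rho(\kappa+\Gamma)c-\rho\Gamma\chi_2(q),\\
\Gamma\dot q&=\nabla^\perp\big(W+\Gamma\,\xi\cdot\chi\big).
\end{split}
\end{equation}
This system on $\R^2\times\U$ is the subject of the paper. Substituting the second equation into the first gives
\begin{equation}\label{E:sys2}
\I_c\dot\xi=\big(G-\rho\Gamma\{\chi_0,\chi_1\}\big)\J\xi+F(q),\qquad
F=\rho\big(\{\chi_0,W\},\{\chi_1,W\}\big).
\end{equation}

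\begin{proposition}\label{P:global}
System \eqref{E:sys} conserves the energy $H=T(\xi)+\rho W(q)$, and its divergence in the variables $(\xi,q)$ is $-\lambda(\xi)$. Every solution exists for all time and satisfies $|\xi|+|q|=O(1+t^2)$.
\end{proposition}

\begin{proof}
We have $\dot T=\rho\Gamma\,\xi\cdot\dot\chi=-\rho\nabla W\cdot\dot q$. The divergence is read off from \eqref{E:sys2}, since the equation for $q$ is divergence free and $\I_c^{-1}\J$ is traceless.

The force $F$ is bounded on $\U$. Near $\partial\B$ this follows from \eqref{E:Wnear}, because $\chi_j=dA$ with $A$ smooth and $\{dA,\log d\}=\{A,d\}$. At infinity it follows from \eqref{E:Wfar}. As $\dot T=F\cdot\xi$, the velocity grows at most linearly. For large $|q|$ we have $\frac{d}{dt}|q|=O(1+|\xi|)$, so $|q|$ grows at most quadratically. Finally, $W=(H-T)/\rho$ is bounded on bounded time intervals, so $q$ cannot reach $\partial\B$.
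\end{proof}

\subsection{The two ends of an energy level}

A solution stays in a compact set unless $|q|$ or $1/d$ is unbounded. We treat these two \emph{ends} together, using the following notation:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|cccc}
 & r & K & a & \eta\\ \hline
\text{escape end} & |q| & \rho\Gamma\kappa/2\pi & -\rho\kappa c & \xi\\
\text{capture end} & 1/d & \rho\Gamma^2/4\pi & -\rho(\kappa+\Gamma)c & \xi-\rho\Gamma\,\I_c^{-1}\chi(q)
\end{array}
\]
From now on $P,\lambda,s,V$ are formed with this value of $a$ and evaluated at $\eta$. By \eqref{E:Wnear} and \eqref{E:Wfar}, at either end
\begin{equation}\label{E:Tlog}
T(\xi)=H+K\log r+\text{const}+O(1/r).
\end{equation}
In particular, if $\Gamma\kappa<0$, then $|q|$ is bounded on each energy level.

To each end we attach a \emph{drift function} $\Sigma$ on the line $\ell$. For the escape end it is
\begin{equation}\label{E:Se}
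\Sigma_{\rm esc}=\frac{\Gamma}{2\pi}\,
\frac{2T\big(2Z\omega-(N-M)\lambda-\rho\kappa e_1\big)+a\,(a\lambda+\omega p)}{D\,\omega\,(\lambda^2+\omega^2)} .
\end{equation}
For the capture end, let $u_j=\partial_n\chi_j$ on $\partial\B$, with the normal pointing into the fluid. Put $u=(u_0,u_1)$ and $\gamma=\mathbf e\cdot u-u_2$. With $\Cov$ denoting covariance with respect to normalized arc length, define
\begin{equation}\label{E:Sc}
\Sigma_{\rm cap}=-8\pi\rho\,\Cov(\gamma,\eta^\perp\cdot u),\qquad \Lambda=\Cov(\gamma,\mathbf e\cdot u).
\end{equation}
Both drift functions are rational in the coordinate $\lambda$ on $\ell$. If $\Sigma\not\equiv0$, we define $\sigma\ne0$ and $m\in\mathbb Z$ by
\begin{equation}\label{E:sigma}
\Sigma=\sigma\lambda^m\big(1+O(1/|\lambda|)\big),\qquad\lambda\to\pm\infty .
\end{equation}

\begin{proposition}\label{P:sigma}
\begin{enumerate}
\item The function $\Sigma_{\rm esc}$ never vanishes identically. If
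\begin{equation}\label{E:generic}
Z\neq0,\qquad (N-M)E+2DZ^2\ne0,
\end{equation}
then it has $m=0$ and
\begin{equation}\label{E:sigmae}
\sigma=\frac{\Gamma E}{2\pi Z}\;\frac{(N-M)E+2DZ^2}{E^2+D^2Z^2}.
\end{equation}
\item The function $\Sigma_{\rm cap}$ is affine in $\lambda$. If $\Lambda\neq0$, then it has $m=1$ and $\sigma=8\pi\rho D\Lambda/E$.
\end{enumerate}
\end{proposition}

\begin{proof}
The line $\ell$ has direction $\J L$. At this vector
\begin{equation}\label{E:dir}
\omega=-Z,\qquad \lambda=E/D,\qquad 2T=E,\qquad (\J L)^\perp=-\mathbf e .
\end{equation}
Substitution into the leading terms of \eqref{E:Se} and \eqref{E:Sc} gives \eqref{E:sigmae} and item 2.

Suppose that $\Sigma_{\rm esc}\equiv0$. On $\ell$ we have $a=-L\cdot\xi$ and $\rho\kappa=L\cdot\xi/c$, so the numerator in \eqref{E:Se} is the restriction of the cubic form
\[
2T\,A_1+(L\cdot\xi)A_2,\qquad
A_1=2Z\omega-(N-M)\lambda-e_1L\cdot\xi/c,\qquad A_2=(L\cdot\xi)\lambda-\omega p .
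\]
Since $\ell$ misses the origin, this form is zero. As $T$ is irreducible over $\R$, it follows that $A_2$ is a multiple of $T$. The map $\xi\mapsto\sqrt D\,\xi^\perp$ preserves $T$ and changes the sign of $A_2$. Thus $A_2=0$, and then $A_1=0$.

By $A_2=0$, the form $L\cdot\xi$ is proportional to $p$ or to $\omega$. In the first case $e_0=0$ and $A_2=-(1+e_1^2)\omega p\ne0$. In the second case $Z=0$ and $\lambda=L_1p/D$, so $L_1^2=D$. Now $A_1=0$ forces $N=M$ and $e_1=L_1L_2/D=0$. Hence $L_2=0$ and $L_1^2=JN$, which contradicts the positivity of $\I$.
\end{proof}

\subsection{Final motions: qualitative description}

We consider $t\to+\infty$. The past is obtained from the symmetry $(t,\xi,\Gamma,\kappa)\mapsto-(t,\xi,\Gamma,\kappa)$. A solution is said to \emph{escape}, or to be \emph{captured}, if $r\to\infty$ at the corresponding end.

\begin{theorem}\label{T:main}
Consider either the escape end, assuming $\Gamma\kappa>0$, or the capture end, assuming $\Sigma_{\rm cap}\not\equiv0$. Let $\sigma$ and $m$ be given by \eqref{E:sigma}.
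\begin{enumerate}
\item If $\sigma>0$, the solutions with $r\to\infty$ form a non-empty open subset of every energy level. Along all other solutions $r$ is bounded.
\item If $\sigma<0$ and $m$ is even, $r$ is bounded along every solution.
\item If $\sigma<0$ and $m$ is odd, every energy level contains solutions with $r\to\infty$, but these form a set of measure zero in $\R^2\times\U$.
\end{enumerate}
Every solution with $r\to\infty$ satisfies
\begin{equation}\label{E:asym}
r^2\sim|\sigma|\,t\Big(\frac{EK}{D^2}\log t\Big)^{m/2},\qquad
T=\frac K2\Big(\log t+\frac m2\log\log t\Big)+\mathrm{const}+o(1).
\end{equation}
No solution is faster: the ratio of the two sides of the first relation always has upper limit at most $1$.
\end{theorem}

For a sleigh satisfying \eqref{E:generic}, escape is therefore possible if and only if the three numbers
\begin{equation}\label{E:signs}
\Gamma,\qquad \kappa,\qquad Z\big((N-M)E+2DZ^2\big)
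\end{equation}
have the same sign. Otherwise the vortex stays at a bounded distance along every solution, even when conservation of energy would allow it to leave.

If $\Lambda\neq0$, capture occurs on every energy level, whatever the values of $\Gamma$ and $\kappa$. If $\Lambda>0$ and \eqref{E:generic} holds, we obtain a trichotomy: each solution stays in a compact set, escapes, or is captured.

The next result shows what a distant vortex does to the limit circles of \cite{FGV}.

\begin{theorem}\label{T:weak}
Suppose that $\Gamma\kappa>0$ and that $\sigma>0$ at the escape end. Let $h_*\geq h_0$ be the least number such that $\omega\neq0$ and $\Sigma_{\rm esc}>0$ at all stable equilibria of \eqref{E:free} with $T>h_*$. Let $\xi_0$ be any velocity with $T(\xi_0)>h_*$ that is not an unstable equilibrium. Then every solution with $\xi(0)=\xi_0$ and $|q(0)|$ sufficiently large escapes.
\end{theorem}

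The threshold $h_*$ is finite and does not depend on $|\Gamma|$. To describe the trajectories on the plane, put
\begin{equation}\label{E:Sstar}
B=\frac{\Gamma}{2\pi}(N-M-2iZ),\qquad\text{and, if }Z\ne0,\qquad S_*=\frac{EB}{Z(E-iDZ)} .
\end{equation}
The real part of $S_*$ is the number \eqref{E:sigmae}.

\begin{theorem}\label{T:plane}
\begin{enumerate}
\item Under \eqref{E:generic}, the sleigh leaves along a spiral in every escaping solution:
\[
|x|\sim\frac{|S_*|}{|S_*-i\kappa/\pi|}\sqrt{\sigma t},\qquad
\arg x=\Big(\frac{\kappa/\pi-\im S_*}{2\sigma}+o(1)\Big)\log t .
\]
\item If $Z\ne0$ and $\Sigma_{\rm cap}\not\equiv0$, then for every captured solution there is a point $x_\infty$ such that
\[
x=x_\infty+i(L_1/Z)\,e^{i\theta}+o(1),\qquad |\dot\theta|\to\infty .
\]
Thus the sleigh approaches a fixed circle and runs along it ever faster.
\end{enumerate}
\end{theorem}

\paragraph{Example.}
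Take a disc of radius $R_0$, with center $c\ne0$ and center of mass both on the axis of the fin. Then $Z=L_2=0$, $N=M$ and $L_1^2<D$. In terms of the polar angle $\vartheta$ on the boundary, $u_2=2\cos\vartheta$ and $u_0=R_0+cu_2$. We find
\[
\Sigma_{\rm esc}=-\frac{\rho\Gamma\kappa\,c}{2\pi L_1}\Big(1-\frac{L_1^2}{D}\Big)\frac{\lambda}{\lambda^2+\omega^2},\qquad
\Lambda=2\,\frac{cL_1}{J}\Big(\frac{cL_1}{J}-1\Big),
\]
where $\omega=-a/L_1$ is constant on $\ell$. Let $\Gamma\kappa>0$. Both ends fall under item 1 of Theorem~\ref{T:main} if $cL_1<0$, and under item 3 if $0<cL_1<J$.

For an ellipse whose major axis makes an angle $0<|\upsilon|\le\pi/4$ with the fin, we have $Z\neq0$ and $N\ge M$. Thus \eqref{E:generic} holds, and escape is possible exactly when $\Gamma$, $\kappa$ and $Z$ have the same sign. Such ellipses close to a disc with $cL_1<0$ also have $\Lambda>0$, so the trichotomy applies to them.

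\section{Explicit computation of the drift}\label{S:drift}

By \eqref{E:Tlog}, the velocity is only of order $\sqrt{\log r}$, so powers of $|\xi|$ are harmless in comparison with powers of $r$. We write $\Ot(A)$ for a quantity bounded by $C(1+|\xi|)^nA$ wherever $r\ge C(1+|\xi|)^n$. Here $C$ and $n$ may depend on the body, $\kappa$ and $\Gamma$, but not on $H$. The symbol $\Er$ stands for any term
\[
\Er=\Ot(P^2+r^{-2}),
\]
which includes all terms $\Ot(|P|/r)$.

Most of the computation takes place in the \emph{strip} $|P|\le\rho|\alpha|/2$, $T(\eta)\ge T_0$. For $T_0$ large, $|\lambda|$ is bounded below there. At the escape end so is $|\omega|$; when $Z=0$ this follows from $\omega=(P-a)/L_1$. A smooth function of $\eta$ on the strip is called \emph{tame} if it and each of its derivatives grow at most polynomially.

We use the method of averaging in the following form. Write $A\approx A'$ if, in the strip,
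\[
A-A'=\dot U+\Er\qquad\text{for some function } U=\Ot(|P|+1/r).
\]
Such a relation may be multiplied by any $\tau=\Ot(1)$ with $\dot\tau=\Ot(|P|+1/r)$. We shall see that at both ends
\begin{equation}\label{E:pert}
\dot\eta=P\eta^\perp+\Ot(1/r),
\end{equation}
so tame functions are admissible factors.

\begin{proposition}\label{P:drift}
At either end there is a smooth function $\varrho=r+\Ot(1)$, defined for $T(\eta)\ge T_0$, such that $\dot\varrho=\Ot(1)$ everywhere and
\[
\dot\varrho=\frac{\Sigma(\eta)}{2r}+\Er\qquad\text{in the strip}.
\]
Here $\Sigma$ is extended off $\ell$ by formula \eqref{E:Se} or \eqref{E:Sc}.
\end{proposition}

We prove this for the two ends in turn.

\subsection{The distant vortex}

Let $q=re^{i\varphi}$. From \eqref{E:chi},
\[
\chi_2-i\chi_1=q-c-b/q-R_0^2/\bar q+O(r^{-2}).
\]
Also $\nabla(\chi_0-r^2/2)=O(r^{-2})$, so $\{\chi_0,A\}=\partial_\varphi A+O(r^{-2}|\nabla A|)$. Using \eqref{E:Wfar} as well, we obtain
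\[
\chi_2+\{\chi_0,\chi_1\}=-c-2\re(b/q)+O(r^{-2}),\qquad
F=-K\re\frac{(ic,1)}{q}+O(r^{-2}).
\]
By \eqref{E:b} we have $2\rho\Gamma b=B$. The equations of motion therefore become
\begin{align}
\dot\xi&=P\xi^\perp+\frac1r\re\big(\mathbf n\,e^{-i\varphi}\big)+\Ot(r^{-2}),\qquad
\mathbf n=B\xi^\perp-K\,\I_c^{-1}(ic,1),\label{E:farxi}\\
\dot q&=-i\omega q-v+\frac{i\kappa}{2\pi\bar q}+\Ot(r^{-2}).\label{E:farq}
\end{align}
This proves \eqref{E:pert}, and gives $\dot r=-v\cos\varphi+\Er$ and $\dot\varphi=-\omega+(v/r)\sin\varphi+\Er$.

In the strip, introduce the signed turning radius $R=v/\omega$. With the dot product extended bilinearly,
\[
\dot P=-\lambda P+\frac1r\re\big(L\cdot\mathbf n\,e^{-i\varphi}\big)+\Er,\qquad
\omega^2\dot R=\frac{2T}{D}P+\frac1r\re\big(\J\xi\cdot\mathbf n\,e^{-i\varphi}\big)+\Er .
\]
Differentiating $e^{2i\varphi}/r$ shows that $e^{2i\varphi}/r\approx0$. Differentiating $Pe^{i\varphi}$ then shows that $(\lambda+i\omega)Pe^{i\varphi}\approx L\cdot\mathbf n/(2r)$. Consequently
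\begin{equation}\label{E:key}
i\dot R\,e^{i\varphi}\approx\frac{S}{2r},\qquad
S=\frac{i}{\omega^2}\Big(\J\xi+\frac{2T\,L}{D(\lambda+i\omega)}\Big)\cdot\mathbf n .
\end{equation}
Changing $S$ by $\Ot(|P|)$ does not affect this relation, so it suffices to evaluate $S$ on $\ell$. There $L\cdot\xi=-a$, and \eqref{E:ident} yields
\begin{equation}\label{E:S}
S=-\frac{(D\omega\,\J\xi+ia\,\I_c\xi)\cdot\mathbf n}{D\omega^2(\lambda+i\omega)}
=\frac{-2TB\omega+K\omega(k-icp)+iaK(v+ic\omega)}{D\omega^2(\lambda+i\omega)} .
\end{equation}
Taking real parts,
\[
D\omega(\lambda^2+\omega^2)\re S=\frac{\Gamma}{2\pi}\,2T\big(2Z\omega-(N-M)\lambda\big)+K\big(\lambda k+av-c(a\lambda+\omega p)\big).
\]
Applying $\I_c^{-1}$ to \eqref{E:ident} and taking the second component gives $\lambda k+av=-2Te_1$ on $\ell$. Since $-Kc=\Gamma a/2\pi$, we conclude that $\re S=\Sigma_{\rm esc}$ on $\ell$. Therefore
\[
\frac{d}{dt}(r-R\sin\varphi)=-\dot R\sin\varphi-\frac{Rv}{2r}\sin2\varphi+\Er\approx\frac{\Sigma_{\rm esc}}{2r}.
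\]

Let $U$ be the function implicit in this relation. Put $\varrho=r-\zeta(P)(R\sin\varphi+U)$, where $\zeta$ is a cutoff that is supported in the strip and equals $1$ near $P=0$. Wherever $\zeta\ne1$, the quantity $|P|$ is bounded below, so every term $\Ot(1)$ is of type $\Er$. This proves Proposition~\ref{P:drift} at the escape end. \qed

\subsection{The vortex near the body}

Let $l$ be the counterclockwise arc length of the point of $\partial\B$ closest to $q$. By \eqref{E:sys} and \eqref{E:Wnear},
\begin{equation}\label{E:near}
\dot\eta=G\,\xi^\perp,\qquad G=P+\rho\Gamma(\mathbf e\cdot\chi-\chi_2),\qquad
\dot l=-\frac{\Gamma}{4\pi d}+\Ot(1).
\end{equation}
Since $\chi_j=d\,u_j(l)+O(d^2)$, this proves \eqref{E:pert}.

The distance $d$ oscillates rapidly, so we replace it by
\[
\ep=\tfrac12\exp\big((H-T(\eta))/K\big).
\]
We have $T(\xi)-T(\eta)=\rho\Gamma\,\eta\cdot\chi+\frac12\rho^2\Gamma^2\chi\cdot\I_c^{-1}\chi$. Together with \eqref{E:Wnear}, this gives
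\begin{equation}\label{E:eps}
\ep=d\,\exp\big(d\,\Pi(\eta,l,d)\big),
\end{equation}
where $\Pi$ is smooth in $(l,d)$ and affine in $\eta$. Thus $1/\ep=r+\Ot(1)$ and $G=P+\rho\Gamma\ep\,\gamma(l)+\Ot(\ep^2)$. Moreover, $\frac{d}{dt}T(\eta)=G\,\eta\cdot\J\xi=-\rho\Gamma G\,\eta^\perp\cdot\chi$, whence
\begin{equation}\label{E:epsdot}
\frac{d}{dt}\frac1\ep=-\frac{\rho\Gamma}{K\ep}\,G\,\eta^\perp\cdot\chi=-\frac{\rho\Gamma}{K}\,G\,\eta^\perp\cdot u+\Er .
\end{equation}

Two observations allow us to average the right-hand side. First, $\dot P=-\lambda G+\Er$, so $G\approx0$. Second, if $A(l)$ has zero mean and $\hat A$ is a periodic primitive of $A$, then
\[
\frac{d}{dt}\big(\ep P\hat A\big)=-\frac{\Gamma}{4\pi}PA+\Er,\qquad
\frac{d}{dt}\big(\ep^2\hat A\big)=-\frac{\Gamma}{4\pi}\ep A+\Er,
\]
so that $PA\approx0$ and $\ep A\approx0$.

By the first observation we may subtract from $u$ its mean in \eqref{E:epsdot}. The second then gives
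\[
\frac{d}{dt}\frac1\ep\approx-\frac{\rho^2\Gamma^2}{K}\,\ep\,\Cov(\gamma,\eta^\perp\cdot u)=\frac{\Sigma_{\rm cap}}{2r}+\Er .
\]
Taking $\varrho=1/\ep-\zeta(P)U$ as before completes the proof of Proposition~\ref{P:drift}. \qed

\subsection{Control of the errors}

The error $\Er$ is not small while the sleigh travels from an unstable equilibrium to a stable one. The function $V$ of Lemma~\ref{L:V} compensates for this. Assume $\Sigma\not\equiv0$, and set
\[
y=\sqrt\varrho,\qquad \Theta=\frac{|\sigma|s^m}{4y^3},\qquad
\nu=\begin{cases}\operatorname{sign}\sigma,& m\text{ even},\\ V\operatorname{sign}\sigma,& m\text{ odd}.\end{cases}
\]

\begin{lemma}\label{L:ineq}
For every $\delta>0$ there are constants $T_\delta,C,n$ with the following property. Wherever $T(\eta)\ge T_\delta$ and $r\ge C\,T(\eta)^n$, we have $|V|\le1$, $\Theta\le\delta$, and
\begin{equation}\label{E:ineq}
\dot V\ge1-V^2-\delta\Theta,\qquad
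\frac{d}{dt}(y+V)\ge(\nu-\delta)\Theta,\qquad
\frac{d}{dt}(y-V)\le(\nu+\delta)\Theta .
\end{equation}
If $K>0$, this holds on each energy level for all sufficiently large $r$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:V}, $\nabla V=\Ot(|P|)$. So for large $s$, equation \eqref{E:pert} gives
\[
\dot V=\frac{P^2}{Ds}\big(1+O(1/s)\big)+\Ot(|P|/r)\ \ge\ \frac{P^2}{2Ds}-\Ot(r^{-2}),
\qquad 1-V^2\le\frac{P^2}{2Ds}.
\]
In the strip, $\lambda=\pm s+O(|P|)$ and $V=\pm1+O(P^2)$, with the same sign. Hence $\Sigma=|\sigma|s^m(\nu+O(1/s))+\Ot(|P|)$, and Proposition~\ref{P:drift} gives
\[
\dot y=\big(\nu+O(1/s)\big)\Theta+\Er/y .
\]
This also holds outside the strip, where every term $\Ot(1)$ is of type $\Er$.

Choose $T_\delta$ so large that the last $O(1/s)$ term is at most $\delta/3$ in absolute value. Up to powers of $s$, the quantity $\Theta$ is of order $r^{-3/2}$. We can therefore choose $C$ and $n$ so that
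\[
\Theta\le\delta,\qquad
\frac{|\Er|}{y}\le\frac{P^2}{2Ds}+\frac{\delta\Theta}{3},\qquad
\dot V\ge\frac{P^2}{2Ds}-\frac{\delta\Theta}{3}.
\]
These imply the first inequality in \eqref{E:ineq}. They also imply $|\dot y-\nu\Theta|\le\dot V+\delta\Theta$, which gives the other two. The final assertion follows from \eqref{E:Tlog}.
\end{proof}

\section{Asymptotic solution and the motion on the plane}\label{S:proofs}

\subsection{Proof of Theorem \ref{T:main}}

Fix an energy level and take $\delta=1/8$. We work where $r$ is so large that \eqref{E:ineq} holds. There $\dot V>0$ whenever $|V|\le1/2$, and $\Theta$ is bounded below as long as $y$ is bounded. Let $y_1$ be a sufficiently large constant.

\paragraph{The case of even $m$.}
If $\sigma<0$, then $y-V$ decreases whenever $y$ is large, so $y$ is bounded along every solution.

If $\sigma>0$, then $\frac{d}{dt}(y+V)\ge7\Theta/8$. The non-empty open set $\{y+V>y_1\}$ is thus forward invariant, and $y\to\infty$ in it. A solution that never enters it has bounded $r$.

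\paragraph{The case of odd $m$ and $\sigma>0$.}
The non-empty open set $\{V>1/2,\ y+V>y_1\}$ is forward invariant. In it $\frac{d}{dt}(y+V)\ge3\Theta/8$, so $y\to\infty$.

A solution that never enters this set has $V\le1/2$ whenever $y>y_1$. At such times
\[
\frac{d}{dt}(y-2V)\le\big(V+\tfrac14\big)\Theta-(1-V^2)<0,
\]
as one checks separately for $V\le-1/2$ and for $|V|\le1/2$. Hence $y$ is bounded along this solution. Items 1 and 2 are proved.

\paragraph{The asymptotics.}
On the energy level, $s^2\sim4EK\log y/D^2$ as $y\to\infty$, by \eqref{E:s} and \eqref{E:Tlog}. Put
\[
\Phi(y)=\frac{y^4}{|\sigma|}\Big(\frac{4EK}{D^2}\log y\Big)^{-m/2},
\]
so that $\Phi'(y\pm V)\,\Theta\to1$. For any small $\delta$, \eqref{E:ineq} gives $\frac{d}{dt}\Phi(y-V)\le1+2\delta$ whenever $y$ is large. Hence $\Phi(y)\le(1+o(1))t$ along every solution at the times when $y$ is large. This is the last assertion of the theorem.

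Now suppose that $r\to\infty$. Then $\dot V\ge1-V^2-o(1)$. On any compact subinterval of $(-1,1)$, $\dot V$ is thus eventually bounded below by a positive constant. It follows that $V\to1$ or $V\to-1$, and so $\nu\to\pm1$. The limit $-1$ is impossible, because $y-V$ would eventually decrease. Therefore
\begin{equation}\label{E:nu}
\nu\to1 .
\end{equation}
For any small $\delta$ we then have $\frac{d}{dt}\Phi(y+V)\ge1-2\delta$ for large $t$. So $\Phi(y)\sim t$, and in particular $4\log y\sim\log t$. Since $y^4\sim r^2$, this is the first relation in \eqref{E:asym}. The second follows from \eqref{E:Tlog}.

\paragraph{The case of odd $m$ and $\sigma<0$.}
For existence we use Wa\.zewski's argument \cite{Wa}. As long as $V\le-1/2$, we have $\frac{d}{dt}(y+V)\ge3\Theta/8$. A solution can therefore leave the set $\{V\le-1/2,\ y+V\ge y_1\}$ only through $V=-1/2$. It does so transversally, and at a point where $P\neq0$.

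Fix $q$ with $r$ large. The admissible velocities form an ellipse. As it is traversed, the point $(V,P/(s\sqrt D))$ goes once around a curve close to the unit circle. So the ellipse contains an arc in $\{V\le-1/2\}$ whose endpoints have $V=-1/2$ and opposite signs of $P$. If all solutions starting on this arc left the set, the sign of $P$ at the exit point would be a continuous, non-constant function on the arc. This is impossible, so some solution stays in the set forever, and along it $y\to\infty$.

It remains to show that such solutions form a null set. By \eqref{E:nu}, each of them has $V\to-1$, and hence $\lambda(\xi)\to-\infty$. After an integer time it therefore lies in one of the closed sets
\[
\mathcal A_n=\big\{\text{initial data with }\lambda(\xi(t))\le-1\text{ and }|\xi(t)|+|q(t)|\le n(1+t^2)\text{ for all }t\ge0\big\}.
\]
By Proposition~\ref{P:global}, the image of $\mathcal A_n$ at time $t$ has volume at least $e^t\operatorname{vol}\mathcal A_n$. It also lies in a ball of volume $O(1+t^8)$. Hence $\operatorname{vol}\mathcal A_n=0$, and item 3 follows. \qed

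\subsection{Proof of Theorem \ref{T:weak}}

Take $\delta=1/8$ in Lemma~\ref{L:ineq}. Choose $T_1\in(h_*,T(\xi_0))$ and put $T_2=\max(T(\xi_0),T_\delta)+2$. For small $P_0$, consider the compact set
\[
\mathcal N=\{|P|\le P_0,\ \lambda>0,\ T_1\le T\le T_2\}.
\]
On it $V>3/4$, and $\lambda$, $|\omega|$, $\Sigma_{\rm esc}$ are bounded below by positive constants. The solution of \eqref{E:free} through $\xi_0$ enters the interior of $\mathcal N$ in finite time. By \eqref{E:farxi} and \eqref{E:farq}, so does the solution of \eqref{E:sys} if $r(0)$ is large, and at that moment $r\ge r(0)/2$.

The proof of Proposition~\ref{P:drift} used only the lower bounds on $|\lambda|$ and $|\omega|$. It thus applies in $\mathcal N$, with $O$ in place of $\Ot$. In $\mathcal N$ we also have $\frac{d}{dt}P^2\le-\lambda P^2+O(r^{-2})$. So, for large $r$, the solution cannot leave through $|P|=P_0$, and
\[
\frac{d}{dt}\big(\varrho-C_1P^2\big)\ge C_2/r
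\]
for suitable $C_1,C_2>0$. While $\xi\in\mathcal N$, the distance $r$ thus never drops by more than a constant, and it would tend to infinity if $\xi$ stayed in $\mathcal N$. By \eqref{E:Tlog}, the solution leaves $\mathcal N$ through $T=T_2$, at a time when $r\ge r(0)/3$.

From then on, as long as \eqref{E:ineq} holds, $V$ stays above $1/2$ and $\frac{d}{dt}(y+V)\ge3\Theta/8$. In particular $y$ never drops by more than $1/2$. If $r(0)$ is large, \eqref{E:Tlog} now gives $T_2-1\le T\le T_2+1+K\log r$. Hence the hypotheses of Lemma~\ref{L:ineq} persist for all later times, and $y\to\infty$. \qed

\subsection{Proof of Theorem \ref{T:plane}}

Along a solution with $r\to\infty$, we have $r=t^{1/2+o(1)}$ and $|\xi|=t^{o(1)}$, and $\lambda$ tends to $+\infty$ or to $-\infty$. By \eqref{E:pert}, $\dot P=-\lambda P+\Ot(1/r)$. We apply variation of constants, forward in time if $\lambda\to+\infty$. If $\lambda\to-\infty$ we integrate backward from $t=\infty$, which is allowed because $P$ grows subexponentially. In both cases
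\begin{equation}\label{E:Pdecay}
|P|+1/r\le t^{-1/2+o(1)} .
\end{equation}
In particular, the solution eventually stays in the strip.

\paragraph{The spiral.}
Let $x_C=x+iRe^{i\theta}$ be the instantaneous center of rotation, and let $Q=x+e^{i\theta}q$ be the position of the vortex in space. The function $\tau=e^{i(\theta+\varphi)}$ has $\dot\tau=\Ot(1/r)$, so it is an admissible factor. From the conjugate of \eqref{E:key} and from \eqref{E:farq},
\[
\dot x_C=i\dot R\,e^{i\theta}\approx-\frac{\bar S\,\tau}{2r},\qquad
\dot Q=\frac{i\kappa\,\tau}{2\pi r}+\Er .
\]
By \eqref{E:S} and \eqref{E:dir}, $S\to S_*$. Put $\mu=\bar S_*+i\kappa/\pi$, so that $\re\mu=\sigma>0$. We have $\int^t r^{-1}=O(\sqrt t)$ and, by \eqref{E:Pdecay}, $\int^t|\Er|\le t^{o(1)}$. Integration therefore gives
\[
\mu\,x_C+\bar S_*(Q-x_C)=o(\sqrt t).
\]

Next, $Q-x_C=r\tau+\Ot(1)$ has modulus asymptotic to $\sqrt{\sigma t}$. Divide the relation for $\dot Q-\dot x_C$ by $Q-x_C$, and integrate the total derivative by parts. The resulting error terms are at most $t^{-3/2+o(1)}$, hence integrable. This leaves
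\[
\log(Q-x_C)=\Big(\frac{\mu}{2\sigma}+o(1)\Big)\log t .
\]
As $x-x_C$ is bounded and $S_*\neq0$, item 1 follows.

\paragraph{The circle.}
Write $\eta=(\eta_0,\eta_1)$. Since $Z\neq0$, $|\eta_0|$ is bounded below in the strip once $T_0$ is large. Thus $R=\eta_1/\eta_0$ is tame, and $R\to-L_1/Z$. We must show that $x_C=x+iRe^{i\theta}$ converges. Its velocity is
\[
\dot x_C=e^{i\theta}\big(v-R\omega+i\dot R\big).
\]

Call $\tau(\eta)A(l)P^j\ep^{n-j}$ a \emph{term of order $n$} if $\tau$ is tame, $A$ is smooth and $0\le j\le n$. Inverting \eqref{E:eps} expands $d$ in powers of $\ep$ to any order, with coefficients that are polynomial in $\eta$ and smooth in $l$, and with remainders of the corresponding type $\Ot$. By \eqref{E:sys}, \eqref{E:near} and \eqref{E:epsdot}, the following quantities then have expansions in such terms:
\begin{itemize}
\item $\dot\theta-\eta_0$, $\ \dot\eta$, $\ \ep\dot l+\Gamma/4\pi$ and $e^{-i\theta}\dot x_C$, starting at order $1$;
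\item $\dot\ep/\ep$ and $\dot P+\lambda(P+\rho\Gamma\ep\gamma)$, starting at order $2$.
\end{itemize}

We claim that $e^{i\theta}$ times a term of order $n\ge1$ is the derivative of a function tending to zero, up to $e^{i\theta}$ times an expansion starting at order $n+1$. If $A$ has zero mean and primitive $\hat A$, that function is
\[
-\frac{4\pi}{\Gamma}\,e^{i\theta}\,\tau\,\hat A\,P^j\ep^{n-j+1}.
\]
If $A=1$, we differentiate
\[
\frac{e^{i\theta}\,\tau\,P^j\ep^{n-j}}{i\eta_0-j\lambda}.
\]
Apart from higher orders, this produces the given term and, if $j\geq1$, a term of order $n$ with $j$ replaced by $j-1$. The claim follows by induction on $j$.

Apply the claim with $n=1$ and then with $n=2$. We find that $\dot x_C$ is the derivative of a function tending to zero, plus $\Ot((|P|+\ep)^3)$. This remainder is integrable by \eqref{E:Pdecay}, so $x_C$ converges. Finally, $|\omega|\to\infty$ because $T\to\infty$, $P\to0$ and $Z\ne0$. \qed

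\section*{Conclusions and further work}

One point vortex adds two kinds of final motion to the classification of \cite{FGV}, and in both the speed of the sleigh is unbounded. The fin does no work. It turns the oscillating influence of the vortex into a steady drift along which $W$ decreases, so that the body draws its energy from the flow. These are statements about the point vortex model. For a vortex with a finite core, the description of capture can only apply while $d$ is large compared with the core.

Several questions remain open. We have not described the solutions that stay in a compact set, nor decided whether the system has an additional first integral. In case 3 of Theorem~\ref{T:main}, we have neither constructed nor excluded oscillatory solutions, along which $r$ is unbounded but does not tend to infinity. The degenerate case $\Sigma_{\rm cap}\equiv0$ requires averaging to a higher order. Finally, with several vortices, their mutual interaction would have to be controlled near the body and at infinity.

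\end{document}
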